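\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\csko}{\ensuremath{\mathsf{CorrKO}}\xspace}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rewd}{\mathsf{rewd}}
\newcommand{\load}{\mathsf{load}}

\title{Simple Approximation Algorithms for\\ Correlated Knapsack Orienteering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{correlated knapsack orienteering} (\csko), a vehicle with travel budget $B$ visits jobs in an $n$-point metric space. Each job has a random size and a random reward, which may be correlated, and it pays only if it finishes within the processing budget $W$. Alem\'an Espinosa and Swamy gave non-adaptive algorithms that approximate the best adaptive policy within $O(\log\log W)$ in time $(n+\log B)^{O(\log W\log\log W)}$, and within $O(\log W)$ in polynomial time.

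We give a short proof of both guarantees. They follow from one deterministic greedy algorithm, which uses no linear program and whose only subroutine is ordinary point-to-point orienteering. The quasi-polynomial running time improves to $n^{O(\log W)}$ times a polynomial in the input length.

We also simplify the adaptivity-gap lower bound of the same authors. The simpler instance raises the bound in terms of $W$ from $\Omega(\sqrt{\log\log W})$ to $\Omega(\log\log W/\log\log\log W)$.
\end{abstract}

\section{Introduction}

The \emph{orienteering} problem~\cite{GLV87} asks for a path of bounded length that starts at a given root and visits vertices of the largest total reward. In the stochastic versions studied by Gupta et al.~\cite{GKNR12}, each vertex holds a job that must be run before its reward is paid, and the size of the job is learned only by running it. This paper concerns \emph{correlated knapsack orienteering} (\csko), introduced by Alem\'an Espinosa and Swamy~\cite{AS24}. Here travel has a budget $B$, processing has a separate budget $W$, and the reward of a job may depend on its size.

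An \emph{adaptive} policy may use the outcomes seen so far to select its next vertex, whereas a \emph{non-adaptive} policy commits to a path at the outset. The benchmark is $\OPT$, the expected reward of the best adaptive policy. The \emph{adaptivity gap} is the ratio of $\OPT$ to the best non-adaptive reward.

The main algorithmic theorem of~\cite[Theorem~1.2]{AS24} provides non-adaptive policies with ratio $O(\log\log W)$ in quasi-polynomial time and ratio $O(\log W)$ in polynomial time. Its proof, the only one we know, has many stages. It extracts a path from the optimal policy using a concentration lemma of~\cite{BN15}, cuts the path into $O(\log W\log\log W)$ pieces, and guesses the ends and a regret parameter of each piece. It then solves a configuration LP by the ellipsoid method, with knapsack orienteering as an approximate separation oracle, and rounds the solution using conditional Chernoff bounds. The polynomial-time guarantee has a separate proof, which rounds a second LP by means of~\cite{FS17}. It is natural to ask how much of this the theorem requires.

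\subsubsection*{Our contributions}

We reprove the lower bound and the algorithmic theorem of~\cite{AS24}, each in a stronger form. The second proof is our main contribution, and it can be read independently of the first.

\begin{enumerate}[leftmargin=*]
\item \textbf{Adaptivity gap.} Theorem~1.1 of~\cite{AS24} gives a lower bound of $\Omega(\max\{\sqrt{\log B},\sqrt{\log\log W}\})$. Pruning the instance used there shortens the argument and nearly squares the second term.

\begin{theorem}[see Section~\ref{sec:lb}]\label{thm:gap}
There are \csko instances, with $B$ and $W$ arbitrarily large, whose adaptivity gap is
$\Omega\bigl(\max\bigl\{\sqrt{\log B},\ \frac{\log\log W}{\log\log\log W}\bigr\}\bigr)$.
\end{theorem}

\item \textbf{Approximation algorithms.} Both guarantees of~\cite[Theorem~1.2]{AS24} are special cases of one trade-off. Let $L=\lfloor\log(W+1)\rfloor$.

\begin{theorem}[see Section~\ref{sec:alg}]\label{thm:main}
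For every integer $1\le k\le L+1$, one can deterministically compute a non-adaptive $O\bigl(\frac{\log W}{k}\log(2k)\bigr)$-approximate policy for \csko, in time $n^{O(k)}$ times a polynomial in the input length. In particular, one obtains
\begin{enumerate}[(a),nosep]
\item an $O(\log\log W)$-approximation in time $n^{O(\log W)}$ times a polynomial, for $k=L+1$;
\item an $O(\log W)$-approximation in polynomial time, for $k=1$.
\end{enumerate}
\end{theorem}
\end{enumerate}

The time bound in~\cite{AS24} for part (a) is $(n+\log B)^{O(\log W\log\log W)}$, with the polynomial cost of handling the input left implicit. The only outside result we use is a constant-factor approximation for deterministic orienteering (Theorem~\ref{thm:orient}), on which~\cite{AS24} also relies. Together, our two theorems determine the worst-case adaptivity gap in terms of $W$ up to an $O(\log\log\log W)$ factor. We do not treat the other problem variants studied in~\cite{AS24}.

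\subsubsection*{Technical overview}

\paragraph{Algorithms.}
As in~\cite{BN15,AS24}, we split a run of the optimal policy into segments, where segment $j$ consists of the jobs started at time about $2^j$. The \emph{load} at scale $j$ is the expected size of segments $0,\dots,j$, with each job truncated at $2^j$ and measured in units of $2^j$. Some run has large reward while all its loads are small.

The earlier algorithms search for another path with \emph{all} loads small. These constraints couple the segments, which is the reason for the configuration LP. Our main observation is that it suffices to bound an \emph{average} of the loads, in which scale $j$ is weighted by the reward of segment $j$. Once we guess these rewards up to a factor of $2$, the weighted sum of the loads becomes a sum of fixed vertex prices. We discard every vertex whose price is too high for its reward. By Markov's inequality, this costs the target path at most half of its reward. Conversely, any path through the remaining vertices has small average load, provided its segment rewards do not greatly exceed the guesses. No load constraint is left to enforce, so the segments can be built one after another by ordinary orienteering.

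\paragraph{Lower bound.}
The instance of~\cite{AS24} is a complete binary tree in which rewards decay at each right turn. We make all expected rewards equal and delete the nodes reached by too many right turns. The adaptive policy usually avoids those nodes anyway. Since $\log W$ is about the number of nodes, deleting them makes $W$ much smaller.

\subsubsection*{Related work}

Blum et al.~\cite{BCK07} gave the first constant-factor approximation for orienteering, and the point-to-point version was treated in~\cite{BBCM04,CKP12}. Our proofs borrow ideas from the following lines of work.

\begin{itemize}[leftmargin=*]
\item \textbf{Stochastic knapsack and routing.} Truncated expected sizes go back to Dean et al.~\cite{DGV08}, and random thinning of a solution appears in~\cite{GKMR11,BN15,AS24}. The martingale approach to doubly logarithmic gaps is due to Gupta et al.~\cite{GKNR12}. Bansal and Nagarajan~\cite{BN15} extended it to correlated rewards, using one truncation per scale, and guessed the segment ends (``portals''). Theorem~\ref{thm:struct} is a variant of their structural result, for which we give a direct proof. The tree in Section~\ref{sec:lb} is adapted from~\cite{AS24}, where it is modeled on one in~\cite{BN15}.

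\item \textbf{Pricing a knapsack constraint.} A single knapsack constraint on a route is handled by Lagrangian relaxation in~\cite{GM09,GKNR12}. The version in~\cite[Theorem~2.1]{AS24} also discards overpriced vertices and truncates a path by its reward. What we add is to price all scales together, with the segment rewards as multipliers, and to let the individual constraints be violated.

\item \textbf{Greedy construction of paths.} Our charging argument for previously used vertices is the usual one for coverage with group budgets~\cite{CK04}. It has been applied to deadline problems in~\cite{FS21} and~\cite[Section~5]{AS24}. Guessing the reward of a subpath and bisecting on its length is a device of Chekuri and P\'al~\cite{CP05}.
\end{itemize}

\section{Preliminaries and notation}

We write $[n]=\{1,\dots,n\}$ and $\log=\log_2$. For $f\in\mathbb R^V$ and a set or sequence $U$ of vertices, $f(U)=\sum_{v\in U}f_v$. A path is a sequence of distinct vertices, and $d(P)$ is the length of the path $P$. By the triangle inequality, deleting vertices from a walk does not lengthen it.

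\paragraph{The stochastic problem.}
An instance consists of an $n$-point metric $(V,d)$ with integer distances (possibly zero), a root $\rho$, and integer budgets $B$ and $W\ge4$. Each $v\neq\rho$ has a job with size $S_v\in\mathbb Z_{\ge0}$ and reward $R_v\ge0$, and we set $S_\rho=R_\rho=0$. The pairs $(S_v,R_v)$ are independent across vertices, and their distributions are listed in the input.

A policy follows a path of length at most $B$ from $\rho$ and runs the job at each vertex it visits. The \emph{start time} $T_v$ is the total size of the jobs run before $v$. The policy earns $R_v$ if $T_v+S_v\le W$, so it may as well stop once the elapsed processing time exceeds $W$. Define
\[
\pi_v(t)=\E\bigl[R_v\cdot\mathbf 1_{t+S_v\le W}\bigr],
\]
which is non-increasing in $t$. Whether and when a policy starts $v$ is independent of $(S_v,R_v)$. Hence
\begin{equation}\label{eq:value}
\text{expected reward of a policy}=\E\Bigl[\sum_{v\text{ visited}}\pi_v(T_v)\Bigr].
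\end{equation}

\paragraph{Deterministic orienteering.}
We use the following published result. Its ratio is in fact $2+\epsilon$, with general weights handled by the usual scaling. Any constant would serve.

\begin{theorem}[\cite{CKP12}; see also~\cite{BBCM04}]\label{thm:orient}
Given a metric, vertex weights $w\ge0$, distinct vertices $a,b$, and a bound $D\ge d(a,b)$, one can find in polynomial time an $a$-$b$ path of length at most $D$ whose weight is at least $1/3$ of the maximum weight of such a path.
\end{theorem}

It is convenient to specify a weight quota in place of a length bound.

\begin{lemma}\label{lem:quota}
Given $w\ge0$, vertices $a,b$, and a quota $\theta$, one can find in polynomial time an $a$-$b$ path $\tau$ with the following property. If some $a$-$b$ path $\sigma$ has $d(\sigma)\le B$ and $w(\sigma)\ge\theta$, then $d(\tau)\le d(\sigma)$ and $w(\tau)\ge\theta/3$.
\end{lemma}

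\begin{proof}
If $a=b$, return the one-vertex path. Otherwise call an integer $D$ \emph{good} if $D\ge d(a,b)$ and the algorithm of Theorem~\ref{thm:orient}, run with bound $D$, returns weight at least $\theta/3$. If $\sigma$ exists, every integer in $[d(\sigma),B]$ is good. So if $B$ is not good, we may return any path. If $B$ is good, bisection between $-1$ and $B$ finds a good $D$ such that $D-1$ is not good. Then $D\le d(\sigma)$, and we return the path found for $D$.
\end{proof}

\section{An adaptivity-gap lower bound for \csko}\label{sec:lb}

Fix an integer $m\ge2$, and let $H=m^2$. Let $U$ be the set of binary words of length less than $H$ that contain at most $2m$ ones, and let $N=|U|$. We view $U$ as a tree, in which the children of $u$ are $u0$ and $u1$ (when these lie in $U$). The edge from a word of length $i$ to its parent has length $2^{H-i}$. The metric is that of the tree, with an extra root $\rho$ at distance $0$ from the empty word. Set $B=2^H-1$ and $W=2^{N+1}$.

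Number the words $1,\dots,N$ in in-order, so that the words beginning with $u0$ precede $u$ and those beginning with $u1$ follow it. If $v$ has number $i$, let $s_v=2^i$. Let $t_v$ be the sum of $s_u$ over all $u$ such that $u1$ is a prefix of $v$. The summands are distinct powers of two smaller than $s_v$, so $t_v<s_v$. Consequently,
\begin{equation}\label{eq:late}
t_v<s_u\qquad\text{whenever $u0$ is a prefix of $v$.}
\end{equation}
The job at $v$ has three outcomes:
\[
(S_v,R_v)=\begin{cases}
(s_v,\,0)&\text{with probability }1/m\quad\text{(a \emph{delay})},\\
(W-t_v,\,4H)&\text{with probability }1/(4H)\quad\text{(a \emph{prize})},\\
(0,\,0)&\text{otherwise.}
\end{cases}
\]
Thus $\pi_v(t)=1$ for $t\le t_v$, and $\pi_v(t)=0$ for $t>t_v$.

\begin{lemma}\label{lem:adaptive}
Some adaptive policy has expected reward at least $m^2/4$.
\end{lemma}

\begin{proof}
Begin at the empty word. After running $v$, go to $v1$ on a delay and to $v0$ on size zero. Stop on a prize, or if the next word is not in $U$. This policy travels at most $B$ and starts each job $v$ at time exactly $t_v$. By~\eqref{eq:value}, its expected reward is the expected number of jobs it runs.

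The outcome types are identically distributed, so we may draw the first $H$ of them in advance. They include a prize with probability at most $1/4$. By Markov's inequality, they include more than $2m$ delays with probability at most $1/2$. If neither happens, the policy runs $H$ jobs.
\end{proof}

\begin{lemma}\label{lem:nonadaptive}
Every non-adaptive policy has expected reward at most $3m+1$.
\end{lemma}

\begin{proof}
On reaching a nonempty word of length $i$, at most $2^{H-i}-1$ of the travel budget remains, which is too little to climb to the parent. So each visited word is a prefix of all later ones. Let $z$ be the last word, and call a visited word $u$ \emph{left} if $u0$ is a prefix of $z$. Since $z$ has at most $2m$ ones, at most $2m+1$ visited words are not left, and each contributes at most $1$ to~\eqref{eq:value}. By~\eqref{eq:late}, a delay at a left word makes all later jobs worthless. So the $r$-th left word contributes at most $(1-1/m)^{r-1}$, and these terms sum to at most $m$.
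\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By the two lemmas, the gap is at least $m/16$. We have $\log B<m^2$. A word is determined by its length and the positions of its ones, so $N\le H^{2m+1}$. Hence $\log\log W=\log(N+1)=O(m\log m)$, which gives $m=\Omega(\log\log W/\log\log\log W)$.
\end{proof}

\section{Approximation algorithms for \csko}\label{sec:alg}

We now prove Theorem~\ref{thm:main}. Section~\ref{sec:plans} relates policies to deterministic objects called plans, and Section~\ref{sec:greedy} finds a good plan greedily.

\subsection{Structural results}\label{sec:plans}

For each \emph{scale} $j\in\{0,\dots,L\}$ and vertex $v$, define
\[
X^j_v=\min\{S_v/2^j,\,1\},\qquad \mu^j_v=\E[X^j_v],\qquad \pi^j_v=\pi_v(2^j-1).
\]
Note that $\pi^j_v$ is non-increasing in $j$.

Let $J$ be an interval of scales. A \emph{$J$-plan} is a family $P=(P_j)_{j\in J}$ of disjoint, possibly empty, sequences of non-root vertices, such that the path that starts at $\rho$ and lists the $P_j$ in increasing order of $j$ has length at most $B$. With all scale indices ranging over $J$, put
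\[
\rewd(P)=\sum_j\pi^j(P_j),\qquad \load_j(P)=\sum_{h\le j}\mu^j(P_h).
\]
The following theorem, proved in Section~\ref{sec:struct}, supplies a plan whose loads are all small relative to its reward.

\begin{theorem}\label{thm:struct}
Let $k\in[L+1]$ and $\Gamma=\bigl\lceil\frac{L+1}{k}\bigr\rceil(7+2\ln k)$. There are an interval $J$ of at most $k$ scales, a $J$-plan $Q$, and an integer $K\in[n]$ such that
\[
\load_j(Q)\le K\ \text{ for all }j\in J,\qquad\text{and}\qquad \rewd(Q)/K\ge\OPT/\Gamma.
\]
\end{theorem}

To turn a plan back into a policy, we need only a bound on its reward-weighted average load.

\begin{lemma}\label{lem:thin}
Let $P$ be a $J$-plan and let $\lambda\ge1$ satisfy $\sum_j\pi^j(P_j)\,\load_j(P)\le\lambda\cdot\rewd(P)$. Then one can compute in polynomial time a non-adaptive policy of expected reward at least $\rewd(P)/(4\lambda)$.
\end{lemma}

\begin{proof}
Write $u\prec v$ if $u$ precedes $v$ in the plan. For numbers $y_v\in[0,1]$ indexed by the vertices of the plan, let
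\[
f(y)=\sum_j\sum_{v\in P_j}y_v\,\pi^j_v\Bigl(1-\sum_{u\prec v}y_u\,\mu^j_u\Bigr).
\]
Suppose that $y$ is integral, and visit the vertices with $y_v=1$ in order. Consider such a vertex $v\in P_j$. If $T_v\ge2^j$, then $\sum_{u\prec v}y_uX^j_u\ge1$, and by Markov's inequality this has probability at most $\sum_{u\prec v}y_u\mu^j_u$. Otherwise $T_v\le 2^j-1$, and so $\pi_v(T_v)\ge\pi^j_v$. By~\eqref{eq:value}, the policy earns at least $f(y)$ in expectation.

Setting every $y_v$ to $p=1/(2\lambda)$ gives $f(y)\ge(p-p^2\lambda)\,\rewd(P)=\rewd(P)/(4\lambda)$. Since $f$ is affine in each coordinate, we can move the coordinates to $0$ or $1$, one at a time, without decreasing $f$.
\end{proof}

\subsection{Prices and the greedy algorithm}\label{sec:greedy}

Let $G_j=\{i\cdot\pi^j_v: v\in V,\ i=0,\dots,n\}$, a set of size $O(n^2)$. For every $U\subseteq V$ there is a number $g\in G_j$ with
\begin{equation}\label{eq:est}
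g\le\pi^j(U)\le2g\qquad\text{and}\qquad \pi^j_v\le g\ \text{ for all }v\in U.
\end{equation}
Indeed, round $\pi^j(U)$ down to a multiple of $\max_{v\in U}\pi^j_v$, or take $g=0$ if $\pi^j(U)=0$. We call such a $g$ a \emph{$j$-estimate} of $U$.

A \emph{guess} consists of an interval $J$ of at most $k$ scales, an integer $K\in[n]$, and, for each $j\in J$, a portal $a_j\in V$ and two numbers $g_j,\theta_j\in G_j$. We set $a_{\min J-1}=\rho$. The guess assigns to vertex $v$ at scale $h\in J$ the \emph{price}
\[
c^h_v=\sum_{j\ge h}g_j\,\mu^j_v.
\]
Exchanging the order of summation shows that, for every $J$-plan $P$,
\begin{equation}\label{eq:price}
\sum_hc^h(P_h)=\sum_jg_j\,\load_j(P).
\end{equation}

\begin{center}
\fbox{\begin{minipage}{0.94\linewidth}
\textbf{Algorithm} \textsc{Priced-Greedy}

\smallskip
For each guess, build $P=(P_j)_{j\in J}$ by doing the following for each $j\in J$ in increasing order.
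\begin{enumerate}[itemsep=1pt,topsep=3pt]
\item Let $A_j$ be the set of non-root vertices $v$ that lie in no earlier $P_h$ and satisfy both $\pi^j_v\le g_j$ and $c^j_v\le2K\pi^j_v$.
\item Compute an $a_{j-1}$-$a_j$ path $\tau_j$ by Lemma~\ref{lem:quota}, with quota $\theta_j$ and with weights $\pi^j_v$ on $A_j$ and $0$ elsewhere.
\item Let $P_j$ list the vertices of $\tau_j$ that lie in $A_j$, in order. While $\pi^j(P_j)>2g_j$, delete the last vertex of $P_j$.
\end{enumerate}
Among the guesses for which $P$ meets the travel budget, and so is a plan, choose one that maximizes $\rewd(P)/K$. Return the policy given by Lemma~\ref{lem:thin} for $P$ and $\lambda=4K$.
\end{minipage}}
\end{center}

\paragraph{Analysis.}
We apply identity~\eqref{eq:price} twice. For the algorithm's plan, it shows that the average load is small whatever the guess. For the plan of Theorem~\ref{thm:struct}, it shows that step~1 discards little reward under the right guess.

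\begin{lemma}\label{lem:avg}
Every plan $P$ built by the algorithm satisfies $\sum_j\pi^j(P_j)\,\load_j(P)\le4K\cdot\rewd(P)$.
\end{lemma}

\begin{proof}
By step~3, identity~\eqref{eq:price}, and step~1, in this order,
\[
\sum_j\pi^j(P_j)\,\load_j(P)\le2\sum_jg_j\,\load_j(P)=2\sum_jc^j(P_j)\le4K\cdot\rewd(P).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $J,Q,K$ be as in Theorem~\ref{thm:struct}. Some guess with this $J$ and $K$ produces a plan $P$ with $\rewd(P)\ge\rewd(Q)/14$.
\end{lemma}

\begin{proof}
Let $a_j$ be the last vertex of $Q_j$, or $a_{j-1}$ if $Q_j$ is empty. Let $g_j$ be a $j$-estimate of $Q_j$, and let $\theta_j$ be a $j$-estimate of $Q_j\cap A_j$. The last choice is made in increasing order of $j$, which is possible because $A_j$ depends on $\theta_h$ only for $h<j$.

Let $\sigma_j$ be the path formed by $a_{j-1}$ followed by $Q_j$. In step~2 it has weight at least $\pi^j(Q_j\cap A_j)\ge\theta_j$, so Lemma~\ref{lem:quota} gives $d(\tau_j)\le d(\sigma_j)$. The paths $\tau_j$ therefore join into a walk from $\rho$ of length at most $\sum_jd(\sigma_j)\le B$. Shortcutting this walk shows that $P$ is a plan.

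Next we claim that
\begin{equation}\label{eq:seg}
\pi^j(Q_j\cap A_j)\le6\,\pi^j(P_j).
\end{equation}
If step~3 deletes nothing, then $\pi^j(P_j)\ge\theta_j/3\ge\pi^j(Q_j\cap A_j)/6$. Otherwise, the last deletion removes reward at most $g_j$ from a total exceeding $2g_j$, so $\pi^j(P_j)>g_j\ge\pi^j(Q_j)/2$.

It remains to bound the total of $\pi^j_v$ over all $j$ and $v\in Q_j\setminus A_j$. Such a vertex has $\pi^j_v\le g_j$ by~\eqref{eq:est}, so step~1 excluded it for one of two reasons.
\begin{itemize}[leftmargin=*]
\item It lies in $P_h$ for some $h<j$. Then it contributes $\pi^h_v\ge\pi^j_v$ to $\rewd(P)$. The $Q_j$ are disjoint, so these vertices account for at most $\rewd(P)$.
\item It has $\pi^j_v<c^j_v/(2K)$. By~\eqref{eq:price}, these vertices account for at most
\[
\frac1{2K}\sum_jc^j(Q_j)=\frac1{2K}\sum_jg_j\,\load_j(Q)\le\frac12\sum_jg_j\le\frac12\,\rewd(Q).
\]
\end{itemize}
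Adding these bounds to the sum of~\eqref{eq:seg} over $j$ gives $\rewd(Q)\le7\,\rewd(P)+\frac12\rewd(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:struct} and Lemma~\ref{lem:greedy}, the chosen guess has $\rewd(P)/K\ge\OPT/(14\Gamma)$. By Lemmas~\ref{lem:avg} and~\ref{lem:thin}, the returned policy has expected reward at least
\[
\frac{\rewd(P)}{16K}\ge\frac{\OPT}{224\,\Gamma},\qquad\text{where }\ \Gamma=O\Bigl(\frac{\log W}{k}\log(2k)\Bigr).
\]
There are at most $(L+1)^2\,n^{O(k)}$ guesses, and each takes polynomial time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:struct}}\label{sec:struct}

Run an optimal adaptive policy. Let $Q_j$ be the random sequence of non-root vertices that it starts at a time $T_v$ with $2^j\le T_v+1<2^{j+1}$. Start times are at most $W$, so the sequences $Q_0,\dots,Q_L$ partition the run in order. For $v\in Q_j$ we have $\pi_v(T_v)\le\pi^j_v$, so~\eqref{eq:value} gives $\sum_{j=0}^L\E[\pi^j(Q_j)]\ge\OPT$. Divide the scales into $\lceil(L+1)/k\rceil$ intervals of at most $k$ scales each. For one of these intervals $J$, the random $J$-plan $Q=(Q_j)_{j\in J}$ satisfies
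\begin{equation}\label{eq:rew}
\E[\rewd(Q)]\ge\frac{\OPT}{\lceil(L+1)/k\rceil}.
\end{equation}

Fix $j\in J$, and let $M$ be the union of the $Q_h$ with $h\in J$ and $h\le j$. Thus $\load_j(Q)=\mu^j(M)$. All jobs of $M$ but the last finish before time $2^{j+1}$, so in every run $X^j(M)\le2+1=3$. Since $e^{-x}\le1-x/2$ on $[0,1]$, every vertex $v$ satisfies
\[
\E\bigl[e^{\mu^j_v/2-X^j_v}\bigr]\le e^{\mu^j_v/2}\,(1-\mu^j_v/2)\le1.
\]
The identity of the next job, and whether it belongs to $M$, are determined before its size is revealed. Hence the running product of the factors $e^{\mu^j_v/2-X^j_v}$ over the jobs of $M$ is a supermartingale, with initial value $1$ and at most $n$ steps. It follows that $\E\bigl[e^{\mu^j(M)/2-X^j(M)}\bigr]\le1$, and therefore
\[
\E\bigl[e^{\load_j(Q)/2}\bigr]\le e^3.
\]

Let $Z=\max_{j\in J}\load_j(Q)$, and note that $Z\le n-1$. By Jensen's inequality,
\[
e^{\E[Z]/2}\le\E\bigl[e^{Z/2}\bigr]\le\sum_{j\in J}\E\bigl[e^{\load_j(Q)/2}\bigr]\le ke^3.
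\]
So the random integer $K=\lfloor Z\rfloor+1\in[n]$ bounds every load of $Q$ and has $\E[K]\le7+2\ln k$. Together with~\eqref{eq:rew}, this gives $\E\bigl[\rewd(Q)-K\cdot\OPT/\Gamma\bigr]\ge0$. In some run the quantity inside the expectation is nonnegative, and that run supplies the required $Q$ and $K$. \qed

\end{document}
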